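\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathcal{N}}
\def\GG{\mathcal{G}}

\begin{document}

\title{The lifetime of the $q$-voter model on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the $q$-voter model with $q=1-\ep$ on a torus with $n$ sites in dimension $d\ge3$. For $d=3$ and $\ep\sim Cn^{-a}$ with $2/3<a<1$, Agarwal, Simper, and Durrett showed that the density stays near $1/2$ for any polynomial time, and they conjectured a stretched exponential lifetime. We prove their conjecture and find the order of the exponent for every $q\in[0,1)$. Whenever $n\ep\to\infty$, the density stays near $1/2$ until time $\ep^{-1}\exp(cn\ep)$ and fixation occurs by time $\ep^{-1}\exp(Cn\ep)$. If also $\ep\to0$, at any rate, the fixation time is $\ep^{-1}\exp((V+o(1))n\ep)$ for an explicit $V$. The proof also gives coexistence and complete convergence on $\ZZ^d$ for all $q<1$. For neighborhoods with the symmetries of the lattice, this settles the case $d\ge3$ of a conjecture of Cox and Perkins.
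\end{abstract}

\section{Introduction}

Each site $x$ of $\ZZ^d$, or of the torus $\TT_n=(\ZZ/L\ZZ)^d$ with $n=L^d$ sites, holds an opinion $\xi_t(x)\in\{0,1\}$. Write $f_x$ for the proportion of the sites in $x+\NN$ that disagree with $x$. The $q$-voter model \cite{AS,CMP} is the spin system with flip rates $f_x^q$, where $0^0=0$. It interpolates between the linear voter model ($q=1$) and the threshold voter model ($q=0$). When $q<1$ a locally rare opinion has an advantage, so both opinions should survive for a long time on the torus. Our aim is to find out how long.

Throughout, $d\ge3$, $0\le q<1$, and $\ep=1-q$. The set $\NN$ has $k<\infty$ elements, does not contain 0, and generates $\ZZ^d$. As in Cox and Durrett \cite{CD}, we assume it is invariant under permutations and sign changes of the coordinates. The nearest neighbors are the main example. Section \ref{ss:asym} explains when this symmetry can be dropped. Let $|\xi|$ be the number of 1's, and put
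$$
U_n(t)=|\xi_{t/\ep}|/n,\qquad \tau_n=\inf\{t:U_n(t)\in\{0,1\}\}.
$$
Thus $\tau_n$ is the fixation time in units of $1/\ep$.

\subsection{Voter model perturbations}

The rigorous results we know of for $0<q<1$ all treat the model as a perturbation of the voter model, following Cox, Durrett, and Perkins \cite{CDP}. Let $\langle\cdot\rangle_u$ denote expectation in the voter model equilibrium on $\ZZ^d$ with density $u$. Since $f^q=f+\ep f\log(1/f)+O(\ep^2)$, the reaction term is
\beq
\phi(u)=\langle b_0\rangle_u,\qquad\hbox{where}\quad b_x=(1-2\xi(x))f_x\log(1/f_x).
\label{phi}
\eeq
Agarwal, Simper, and Durrett \cite{ASD} showed that $1/2$ is the attracting zero of $\phi$. Their main persistence result (Theorem 3 in the arXiv version) concerns $d=3$ and $\ep_n\sim Cn^{-a}$ with $2/3<a<1$. It says that, after a bounded time, $U_n$ stays near $1/2$ until time $n^m$, for any $m$. They conjectured persistence for time $\exp(n^\beta)$ for some $\beta>0$, and argued that $\beta$ cannot exceed $1/3$.

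For $0<a<2/3$ they noted that the block construction of \cite{CD} gives survival for time $\exp(cn\ep_n^{3/2})$. For the contact process with fast voting, \cite{CD} has this lower bound and an upper bound of $\exp(Cn\ep_n\log n)$, and its authors suspected that the larger power of $n$ is the right one.

\subsection{Persistence for all $q<1$}

Our first result covers both of these regimes, the boundary between them, and fixed $q$.

\begin{theorem}\label{persist}
Given $\alpha,\delta\in(0,1/2)$, there are constants $c,C,T_0\in(0,\infty)$ with the following property. Suppose $q=1-\ep_n\in[0,1)$, $n\ep_n\to\infty$, and $U_n(0)\in[\alpha,1-\alpha]$. Then with probability tending to 1,
$$
|U_n(t)-1/2|\le\delta\quad\hbox{for all }t\in\left[T_0(1+n\ep_n^{d/2}),\,\exp(cn\ep_n)\right],
$$
and $\exp(cn\ep_n)\le\tau_n\le\exp(Cn\ep_n)$.
\end{theorem}

In the regime $2/3<a<1$ of \cite{ASD} the left end of the interval is bounded, so their conjecture holds, and the best exponent is $1-a$. For each fixed $q<1$ the lifetime is exponential in $n$. The condition $n\ep_n\to\infty$ cannot be weakened: by Lemma \ref{last}, $E\tau_n$ is bounded when $n\ep_n$ is.

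\mn
{\bf Outline of the proof of Theorem \ref{persist}.}

\begin{itemize}
\item Section \ref{sec:tools} contains a concentration inequality, an annihilating dual that exists for all $q\le1$, and a contour argument.

\item Sections \ref{ss:linear} and \ref{ss:growth} treat $q$ away from 1. The 1's dominate the support of a linear system, which we control by second moments. This is the method of \cite{G83,HL} and Chapter IX of \cite{L85}, which Xue \cite{Xue} applied to threshold contact processes. The point here is to find weights that work for every $q<1$. The dual then shows that the density is near $1/2$.

\item Sections \ref{ss:local} and \ref{ss:spread} treat $q$ near 1. The failure probability for a box $Q$ is $\exp(-c\ep|Q|)$, which is the source of the exponent $n\ep$.

\item Section \ref{ss:final} combines the two cases. The upper bound on $\tau_n$ is in Section \ref{ss:upper}.
\end{itemize}

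\subsection{The exponential rate}

Let $\pi$ be the probability that the random walk on $\ZZ^d$ with steps uniform on $\NN$ returns to its starting point, and let $\gamma=1-\pi$. Define
$$
g(u)=\frac{\phi(u)}{u(1-u)},\qquad V=\frac1\gamma\int_0^{1/2}g(u)\,du.
$$
By Lemma \ref{gdec}, $g$ is a decreasing polynomial with $g(1/2)=0$, and $V>0$.

\begin{theorem}\label{rate}
Suppose that, in addition to the assumptions of Theorem \ref{persist}, $\ep_n\to0$. Then
$$
\frac{\log\tau_n}{n\ep_n}\to V\quad\hbox{in probability},\qquad\frac{\log E\tau_n}{n\ep_n}\to V.
$$
\end{theorem}

To see where $V$ comes from, note that $\langle f_0\rangle_u=2\gamma u(1-u)$. By analogy with the Wright--Fisher limit for the voter model \cite{CCC}, one expects
$$
dU\approx\phi(U)\,dt+\sqrt{2\gamma U(1-U)/(n\ep)}\,dB.
$$
For this diffusion, the large deviation cost of going from $1/2$ to 0 is $Vn\ep$. When $\ep\gg n^{-2/d}$ the torus is not well mixed, and we must show that no spatially inhomogeneous route to fixation is cheaper. (See \cite{MS} for a physicists' treatment of such questions.) This will follow from the convexity of
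\beq
W(u)=\frac1\gamma\int_u^1\max\{g(v),0\}\,dv.
\label{W}
\eeq

\subsection{Results on $\ZZ^d$}

For $q=0$, coexistence is due to Liggett \cite{L94} and complete convergence to Handjani \cite{H}. Cox and Perkins \cite{CP25} proved complete convergence for $d\ge2$ when $k\le8$ and $q$ is close to 1, and conjectured it for all neighborhoods and all $0<q<1$. Under our standing assumptions, the proof of Theorem \ref{persist} confirms this.

\begin{theorem}\label{cct}
For every $q\in[0,1)$, the process on $\ZZ^d$ has a translation invariant stationary distribution $\mu$ with density $1/2$, under which both opinions occur at infinitely many sites. For every initial state,
$$
\xi_t\Rightarrow\beta_0\delta_{\bf0}+\beta_1\delta_{\bf1}+(1-\beta_0-\beta_1)\mu,
$$
where $\beta_i$ is the probability that $\xi_t\equiv i$ eventually. If $\xi_0$ is not constant then $\beta_0+\beta_1<1$.
\end{theorem}

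We do not consider $d=2$ or $q>1$, and we do not show that $n^{-1}\log\tau_n$ converges when $q$ is fixed.

\section{Graphical representation, duality, contours}\label{sec:tools}

Let $p$ be the uniform distribution on $\NN$, and let $Y_1,Y_2,\dots$ be i.i.d.\ with law $p$. Put $\Delta\psi(x)=E\psi(x+Y_1)-\psi(x)$, and let $P_t=e^{t\Delta}$ have kernel $p_t(x-y)$. On the torus we have the standard bound
\beq
p_t(x)\le p_t(0)\le C(t^{-d/2}+n^{-1}),
\label{heat}
\eeq
and on $\ZZ^d$ it holds without the $n^{-1}$. We write $(\psi,\varphi)=\sum_x\psi(x)\varphi(x)$ and $\|\psi\|=\sum_x|\psi(x)|$. Distances are in the supremum norm, and the constants $c,C$ may change from line to line. The process is attractive and symmetric in the two opinions. We will often use
\beq
f\le f+\ep f\log(1/f)\le f^q\le qf+\ep\qquad\hbox{for }0\le f\le1.
\label{elem}
\eeq

\subsection{Concentration}

For a function $G$ of the configuration on $\TT_n$, let $\partial_yG$ be the largest absolute change in $G$ that a flip at $y$ can cause.

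\begin{lemma}\label{conc}
Suppose $t\le K/\ep$, $\max_y\partial_yG\le1$, and $\sum_y\partial_yG\le n'$. For every $\xi_0$ and $|\lambda|\le1$,
$$
\log E\exp\big(\lambda[G(\xi_t)-EG(\xi_t)]\big)\le C_K\lambda^2tn'.
$$
In particular, for $\eta>0$ we have $P(G(\xi_t)\ge EG(\xi_t)+\eta n')\le e^{-c\ep n'}$ with $c=c(K,\eta)>0$.
\end{lemma}

\begin{proof}
By \eqref{elem} we can build the process from two kinds of events. At rate 1, $x$ copies a random neighbor. At rate $\ep$, it flips with probability $(f_x^q-f_x)/\ep$. Use the same events for two initial states that differ only at $y$. The probability $d_s(x)$ of a discrepancy at $x$ satisfies $d_s'\le(1+k\ep)\Delta d_s+k\ep d_s$, so $d_s(x)\le e^{k\ep s}p_{(1+k\ep)s}(x-y)$. Hence, for $s\le t$, the function $G_s(\xi)=E_\xi G(\xi_s)$ has $\max_y\partial_yG_s\le e^{kK}$ and $\sum_y\partial_yG_s\le e^{kK}n'$.

Each site flips at rate at most 1. The exponential martingale associated with the martingale $G_{t-s}(\xi_s)$ therefore bounds the left side by
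$$
\int_0^t\sum_y\left(e^{|\lambda|\partial_yG_s}-1-|\lambda|\partial_yG_s\right)ds\le C_K\lambda^2tn'.
$$
For the last claim take $\lambda$ to be a small multiple of $\ep$.
\end{proof}

\subsection{An annihilating dual}

The $q$-voter model is a mixture of threshold voter models. Let $M_q$ have Sibuya's distribution, $P(M_q>m)=\prod_{i=1}^m(1-q/i)$, so that $Ez^{M_q}=1-(1-z)^q$ for $0\le z<1$. (When $q=0$, $M_q=\infty$.) Let $\Sigma=\{0\}\cup\{Y_i:i\le M_q\}$. Then $\xi$ is constant on $x+\Sigma$ with probability $1-f_x^q$.

We now proceed as Cox and Durrett \cite{CD91} did for the threshold model. For finite $A$, put $\sigma_A(\xi)=\prod_{x\in A}(1-2\xi(x))$. Let $H$ be uniformly distributed on the even subsets of $\Sigma$. Given $\Sigma$, the mean of $\sigma_{x+H}(\xi)$ is 1 if $\xi$ is constant on $x+\Sigma$, and 0 otherwise. Thus $f_x^q=1-E\sigma_{x+H}(\xi)$. This says that the model is cancellative for every neighborhood, as conjectured in \cite{CP25}. The generator $\mathcal L$ satisfies
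$$
\mathcal L\sigma_A=2\sum_{x\in A}E\left[\sigma_{A\triangle(x+H)}-\sigma_A\right].
$$
Let $A_t$ be the chain in which each $x\in A_t$, at rate 2, replaces $A_t$ by $A_t\triangle(x+H)$ with a new copy of $H$. It preserves the parity of $|A_t|$, and by Section III.4 of \cite{L85},
\beq
E\sigma_{A_0}(\xi_{s+t})=E\sigma_{A_t}(\xi_s),
\label{dual}
\eeq
where the two processes on the right are independent.

Let $Z_R(A,\xi)$ be the number of $x\in A$ for which $\xi$ is not constant on $x+[-R,R]^d$. Estimates like the next one appear in \cite{BDD,SS,CP14}.

\begin{lemma}\label{parity}
On $\ZZ^d$ or $\TT_n$, $|E_\xi\sigma_A(\xi_1)|\le\exp(-c_RZ_R(A,\xi))$, where $c_R>0$ does not depend on $q$ or $n$.
\end{lemma}

\begin{proof}
Update each site at rate 2, flipping it if an independent uniform mark is below $f_x^q/2$. Call an update at $x\in A$ during $[0,1]$ \emph{final} if no site of $\{x\}\cup(x+\NN)$ is updated later in $[0,1]$. Condition on all update times and on the marks of the updates that are not final. No update looks at the outcome of a final one. So $\sigma_A(\xi_1)$ is a known sign times a product of independent signs, one for each final update, with means $1-f_x^q$. Hence $|E\sigma_A(\xi_1)|\le E(1-1/k)^{Z'}$, where $Z'$ counts the final updates at which $f_x>0$.

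Suppose $x$ is counted in $Z_R$. Let $x=x_0,\dots,x_l$ be a shortest path with steps in $\NN$ from $x$ to the opposite opinion, so $l\le C_R$. Consider the event that the only updates on the path or in $x+\NN$ occur at $x_{l-1},\dots,x_0$, in this order, and all have marks below $1/(2k)$. Its probability is at least some $c_R'>0$, and when it occurs $x$ contributes to $Z'$. These events are independent for sites that are far enough apart, and a fixed fraction of the $Z_R$ sites can be chosen to be so.
\end{proof}

\subsection{Contours}\label{ss:contour}

This section is a Peierls argument, in a form that will also locate the contour for us in Section \ref{ss:lower}. Let $\Lambda=\{1,\dots,N\}^d$ and $J\ge1$. View $\Lambda\times\{0,\dots,J\}$ as a box in $\ZZ^{d+1}$ with nearest neighbor edges. Level 0 is the \emph{bottom} and level $J$ is the \emph{top}. Each point is \emph{vacant} or \emph{occupied}, and some occupied points are also \emph{high}. By convention, all occupied points on the bottom are high. The labels are random and adapted to a filtration $\mathcal F_j$.

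A point $(i,j)$ with $j\ge1$ is a \emph{failure} if it is not high although $(i',j-1)$ is occupied for some $i'$ equal or adjacent to $i$. We assume that
\beq
P(\hbox{all points of $I\times\{j\}$ are failures}\mid\mathcal F_{j-1})\le\rho^{|I|}\qquad\hbox{for all }I\subset\Lambda.
\label{P}
\eeq

A \emph{death} is a vacant point directly above an occupied one, and a \emph{birth} is an occupied point directly above a vacant one. Deaths are failures. A point is \emph{active} if it is a failure, or is occupied but not high, or is an end of an edge that joins a vacant and an occupied point. Fix $r\ge1$ and link two active points if they are within distance $r$. The components are called \emph{clusters}. There are at most $C_r^s$ possible clusters of size $s$ through a given point.

Let $C_0=2\cdot3^{d+1}$ and $c_0=1/(2C_0)$. A set is \emph{costly} if at least a fraction $c_0$ of its points are failures. By \eqref{P}, a given set of size $s$ is costly with probability at most $(2\rho^{c_0})^s$. Let $F$ be the indicator function of the vacant points.

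\begin{lemma}\label{cluster}
(a) For each cluster $\Gamma$ there is a $\{0,1\}$-valued function $F_\Gamma$ that equals $F$ within distance $r$ of $\Gamma$ and changes only along edges with both ends in $\Gamma$.

(b) If a top point $z$ is vacant and a bottom point $z'$ is occupied, then some cluster \emph{separates} them, that is, $F_\Gamma(z)=1$ and $F_\Gamma(z')=0$.

(c) A separating cluster that misses the top or the bottom is costly. If $r=1$ and $J\ge C_0|\Lambda|$, then every separating cluster is costly.
\end{lemma}

\begin{proof}
We use the fact that unit squares generate all cycles, in the spirit of \cite{Tim}. Keep the increments of $F$ on edges with both ends in $\Gamma$, and set the others to 0. On a unit square, the edges along which $F$ changes all have their ends in one cluster. So the new increments sum to 0 around each square, and they are the increments of a function $F_\Gamma$. The set of points within distance $r$ of $\Gamma$ is connected and its active points lie in $\Gamma$, so $F-F_\Gamma$ is constant on it. Choose that constant to be 0. Since $F_\Gamma$ is constant along any path until the path reaches $\Gamma$, it takes only the values 0 and 1. This proves (a). Part (b) follows from $F(z)-F(z')=\sum_\Gamma[F_\Gamma(z)-F_\Gamma(z')]$.

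For (c), we first claim that each active point is within distance 1 of a birth or a failure. This is clear for the ends of a vertical edge along which $F$ changes. An occupied point that is not high is itself a birth or a failure. Finally, let $(i,j)$ be occupied and its neighbor $(i',j)$ be vacant. If $j<J$ then $(i',j+1)$ is a birth or a failure. If $j=J$ then $(i,J)$ is a birth or $(i',J)$ is a failure. This proves the claim, so $|\Gamma|$ is at most $3^{d+1}$ times the number of births plus the number of failures in $\Gamma$. Also,
\beq
F_\Gamma(i,J)-F_\Gamma(i,0)=\#\{\hbox{deaths of $\Gamma$ in column $i$}\}-\#\{\hbox{births of $\Gamma$ in column $i$}\}.
\label{flux}
\eeq
If a separating $\Gamma$ misses the bottom then $F_\Gamma\equiv0$ there. If it misses the top then $F_\Gamma\equiv1$ there. In both cases $\Gamma$ has no more births than deaths, so it is costly. If $r=1$ and $\Gamma$ meets both, then $|\Gamma|\ge J\ge C_0|\Lambda|$, while births exceed deaths by at most $|\Lambda|$. Again $\Gamma$ is costly.
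\end{proof}

\begin{lemma}\label{peierls}
There is a $c>0$ so that the following hold if $0<\eta\le1$, $\rho\le\rho_0(\eta)$, and $J\ge C_0|\Lambda|$.

(i) The probability that at least $\eta|\Lambda|$ bottom points are occupied and at least $\eta|\Lambda|$ top points are vacant is at most $J\rho^{c\eta|\Lambda|}$.

(ii) The probability that a given bottom point $z'$ is occupied and a given top point $z$ is vacant is at most $\rho^c+J\rho^{c|\Lambda|}$.
\end{lemma}

\begin{proof}
Take $r=1$. A separating cluster that meets both the top and the bottom has at least $|\Lambda|$ points. By \eqref{flux}, so does one that meets neither. The probability that there is a costly cluster of this size is at most $(J+1)|\Lambda|\sum_{s\ge|\Lambda|}(C\rho^{c_0})^s$. Suppose there is none.

In (i), suppose first that each vacant top point is separated from some occupied bottom point by a cluster that meets the top. By \eqref{flux}, these clusters contain a death below each vacant top point. Otherwise, some vacant top point is separated from each occupied bottom point by a cluster that meets the bottom. These clusters contain a death above each occupied bottom point. Either way, the union of the clusters is a costly set of size $s\ge\eta|\Lambda|$. Adding the top or the bottom to it gives a linked set of size at most $2s/\eta$, so there are at most $C^{s/\eta}$ possibilities. Summing $C^{s/\eta}(2\rho^{c_0})^s$ over $s\ge\eta|\Lambda|$ gives (i).

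In (ii), the separating cluster has a death in the column of $z$ within distance $|\Gamma|$ of $z$, or in the column of $z'$ within distance $|\Gamma|$ of $z'$. This has probability at most $2\sum_{s\ge1}(s+1)(C\rho^{c_0})^s$.
\end{proof}

\section{Exponentially long persistence}\label{sec:persist}

Fix $\eta\in(0,1/4)$. To cut the torus into \emph{boxes of scale $\ell$}, divide each coordinate circle into $N=\max\{1,\lfloor L/\ell\rfloor\}$ intervals whose lengths differ by at most 1. The boxes are indexed by $\Lambda$. Their sides are in $[\ell,2\ell]$ unless $L<\ell$, and for large $\ell$ their volumes are within a factor 2 of each other. We will choose a time step $t_*$ and label $(i,j)$ according to the state of box $i$ at time $jt_*$.

Call $\xi$ \emph{balanced} if fewer than $\eta|\Lambda|$ boxes are vacant for $\xi$, and the same is true for $1-\xi$. Our goal is to prove \eqref{P}, and to find $t_1\le C/\ep$ so that
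\beq
\hbox{if $\xi_0$ is balanced then }\big|n^{-1}E|\xi_t|-1/2\big|\le5\eta\hbox{ for }t_1\le t\le t_1+t_*.
\label{Q}
\eeq

\subsection{Comparison with a linear system}\label{ss:linear}

In this section and the next, $\ep\ge\ep_0>0$, and constants may depend on $\ep_0$ but not on $\ep$. Let $M$ be independent of the $Y_i$, with $P(M=m)=1/(m(m-1))$ for $m\ge2$. Lemma \ref{kappa} shows that
\beq
\kappa:=E\,\frac{M+1}{1+M\pi}>2.
\label{kap}
\eeq
Let $\zeta_t:\ZZ^d\to[0,\infty)$ have finite support. Between jumps it decays exponentially at rate $\lambda=\ep(\kappa-2)$. With $Y_0=0$, and new copies of $M$ and the $Y_i$ at each jump,
$$
\zeta(x)\to\begin{cases}
\zeta(x+Y_1)&\hbox{at rate }q,\\
0&\hbox{at rate }\ep,\\
(1+M\pi)^{-1}\sum_{i=0}^M\zeta(x+Y_i)&\hbox{at rate }\ep.
\end{cases}
$$
Suppose a fraction $f$ of the neighbors of $x$ are in the support of $\zeta$. Since $1-E(1-f)^M=f+f\log(1/f)$, the site $x$ enters the support at rate $f+\ep f\log(1/f)$. It leaves at rate $q(1-f)+\ep$. By \eqref{elem} and attractiveness, we can couple the processes so that $\xi_t=1$ on the support of $\zeta_t$, provided this is true at time 0. The choice of $\lambda$ makes the drift of $\zeta(x)$ equal to $a\Delta\zeta(x)$, where $a=q+\ep E[M/(1+M\pi)]$.

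\begin{lemma}\label{second}
For each $R$ there is a function $\Omega$ with $\int_0^\infty\Omega(t)\,dt\le CR^{5/3}$, so that $E\sum_x\zeta_t(x)^2\le\Omega(t)$ whenever $\zeta_0$ is the indicator function of a set of $R$ sites.
\end{lemma}

\begin{proof}
The function $w_t(z)=\sum_xE\zeta_t(x)\zeta_t(x+z)$ solves $w'=\GG w$, where $\GG w(z)=2a\Delta w(z)$ for $z\ne0$, and
$$
\GG w(0)=\ep E\Big[(1+M\pi)^{-2}\sum_{i,j=0}^Mw(Y_i-Y_j)\Big]-2(\ep+\lambda)w(0).
$$
The jumps of the first kind cancel in the sum over $x$. The operator $\GG$ is bounded on $\ell^\infty$ and has nonnegative off-diagonal entries, so $e^{t\GG}\ge0$.

Let $h(z)$ be the probability that the walk started at $z$ ever visits 0. It is harmonic off 0, so $Eh(Y_i-Y_j)=\pi$ for all $i\ne j$. Given $M$, the double sum for $h$ therefore has mean $(M+1)(1+M\pi)$. Thus $\GG h(0)=\ep\kappa-2(\ep+\lambda)=-\lambda$, and $\GG h=-\lambda1_{\{0\}}$. If we put $\Pi(s)=(e^{s\GG}1_{\{0\}})(0)$, then
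$$
0\le(e^{t\GG}h)(0)=1-\lambda\int_0^t\Pi(s)\,ds,
$$
so $\int_0^\infty\Pi\le1/\lambda$.

Let $\bar w_t=P_{2at}w_0$. Since $w_0\le R$ and $\|w_0\|=R^2$, we have $\bar w_t\le\omega(t):=\min\{R,CR^2t^{-3/2}\}$. The function $(\GG-2a\Delta)\bar w_t$ vanishes off 0 and is at most $C\omega(t)$ at 0. Duhamel's formula gives $w_t(0)\le\Omega(t):=\omega(t)+C(\Pi*\omega)(t)$. Finally, $\int_0^\infty\omega\le CR^{5/3}$.
\end{proof}

Choose $t_*\in[R^2,2R^2]$ with $\Omega(t_*)\le CR^{-1/3}$. Use boxes of scale $R$ on the torus, and cubes of side $R$ on $\ZZ^d$. A box is \emph{occupied}, and also \emph{high}, if it contains at least $R$ ones.

\begin{lemma}\label{block1}
On $\ZZ^d$, and on $\TT_n$ for large $n$, \eqref{P} holds with $\rho=\rho(R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $Q$ be equal or adjacent to an occupied box, and let $\zeta_0$ be the indicator function of $R$ of the ones in that box. Let $\zeta'\le\zeta$ be the system that is held at 0 outside the set $\hat Q$ of sites within distance $5R$ of $Q$. Let $\varphi_s(x)$ be the probability that the rate $a$ walk from $x$ stays in $\hat Q$ for time $t_*-s$ and ends in $Q$. Then $(\varphi_s,\zeta'_s)$ is a martingale. Its mean is at least $cR$ by the invariance principle, and its variance is at most $C\int_0^\infty\Omega\le CR^{5/3}$. So with probability at least $1-CR^{-1/3}$,
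$$
\sum_{x\in Q}\zeta'_{t_*}(x)\ge cR/2\qquad\hbox{and}\qquad\sum_x\zeta'_{t_*}(x)^2\le1.
$$
By the Cauchy--Schwarz inequality, the support of $\zeta'_{t_*}$ then has at least $c^2R^2/4$ points in $Q$. This exceeds $R$ when $R$ is large.

From any set $I$ of such boxes we can choose $c|I|$ for which the sets $\hat Q$ are disjoint. The process $\xi$ dominates the union of the supports of independent systems $\zeta'$ in these sets. Hence $\rho=(CR^{-1/3})^c$ works.
\end{proof}

\subsection{Growth of the dual}\label{ss:growth}

We work on $\ZZ^d$ until Lemma \ref{half}.

\begin{lemma}\label{present}
There are $e_R\to0$ so that for all $\xi_0$ and $x$,
$$
\limsup_{t\to\infty}P\left(\xi_t\not\equiv0\hbox{, but }\xi_t\equiv0\hbox{ on }x+[-R,R]^d\right)\le e_R.
$$
\end{lemma}

\begin{proof}
Observe the process at the times $s+jt_*$, where $s\in[0,t_*)$ is chosen so that $t$ is one of them. A box that contains a 1 is occupied one step later with probability at least $c_R>0$. The distance from $x$ to the nearest 1 is almost surely bounded on bounded time intervals before extinction. So for each $\delta>0$ there are $j_0$ and $K$, independent of $s$, with the following property. With probability at least $1-\delta$, by step $j_0$ either the 1's are extinct or some box within distance $K$ of $x$ has been occupied.

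Start from the first step at which such a box is occupied, and let $J$ be the number of steps left until time $t$. Apply Lemma \ref{peierls}(ii) to a cube $\Lambda$ of about $\sqrt J$ boxes, centered at the box that contains $x$. Since $J\rho^{c|\Lambda|}\to0$ as $t\to\infty$, we can take $e_R=\rho(R)^c$ for large $R$.
\end{proof}

Let $\mathcal S_s$ be the event that $\xi_s$ is not constant, and let $A\ne\emptyset$. Lemma \ref{present} for both opinions and Markov's inequality give $\limsup_sP(\mathcal S_s,\,Z_R(A,\xi_s)<|A|/2)\le4e_R$. By Lemma \ref{parity}, for any initial distribution,
\beq
\limsup_{s\to\infty}\big|E[\sigma_A(\xi_{s+1});\mathcal S_s]\big|\le\chi(|A|),
\label{chi}
\eeq
where $\chi(m)$ is the infimum of $4e_R+(1-4e_R)e^{-c_Rm/2}$ over the $R$ with $4e_R<1$. The function $\chi$ is nonincreasing, $\chi(1)<1$, and $\chi(m)\to0$ as $m\to\infty$.

The next lemma is the dichotomy that is familiar from \cite{BDD,H,SS}.

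\begin{lemma}\label{grow}
For every finite $A_0$ and every $K$, $P(0<|A_t|\le K)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $p^*=\sup_K\limsup_tP(0<|A_t|\le K)$. Start $\xi$ from product measure with density $u\in(0,1/2)$, so that $P(\mathcal S_s)=1$. By \eqref{dual}, $E(1-2u)^{|A_{t+s+1}|}=E\sigma_{A_t}(\xi_{s+1})$. Since $\emptyset$ is absorbing, letting $s\to\infty$ and using \eqref{chi} gives
$$
(1-2u)^K\limsup_{s\to\infty}P(0<|A_s|\le K)\le E[\chi(|A_t|);A_t\ne\emptyset].
$$
Let $u\to0$ and take the supremum over $K$. For any $K'$ we get $p^*\le\chi(1)P(0<|A_t|\le K')+\chi(K')$. Letting $t\to\infty$ and then $K'\to\infty$ shows that $p^*\le\chi(1)p^*$, so $p^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cct}]
Split $E\sigma_{A_t}(\xi_{s+1})$ according to whether $\xi_s\equiv0$, $\xi_s\equiv1$, or $\mathcal S_s$ occurs. Let $s\to\infty$ and then $t\to\infty$. By \eqref{dual}, \eqref{chi}, Lemma \ref{grow}, and conservation of parity,
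$$
\lim_{t\to\infty}E\sigma_{A_0}(\xi_t)=\beta_0+(-1)^{|A_0|}\beta_1+(1-\beta_0-\beta_1)P(A_t=\emptyset\hbox{ eventually}).
$$
The $\sigma_A$ span the local functions, so we have convergence, with $\mu$ the limit from product measure with density $1/2$. This $\mu$ is stationary, translation invariant, and symmetric in the opinions. By Lemma \ref{present} it puts no mass on the constant states, so both opinions occur at infinitely many sites.

If $\xi_0$ has infinitely many sites of each opinion then $\beta_0=\beta_1=0$. Otherwise we may suppose $0<|\xi_0|<\infty$, so that $\beta_1=0$. With positive probability some box becomes occupied, and then Lemma \ref{peierls}(ii), applied as in Lemma \ref{present}, shows that $\beta_0<1$.
\end{proof}

\begin{lemma}\label{half}
If $R$ is large and fixed, then \eqref{Q} holds on $\TT_n$ for large $n$, with $t_1$ bounded uniformly in $\ep\ge\ep_0$.
\end{lemma}

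\begin{proof}
If $\xi_0$ is balanced, there are at most $4\eta n$ sites $x$ for which it is constant on $x+[-2R,2R]^d$. So for any $A$, we have $Z_{2R}(x+A,\xi_0)\ge|A|/2$ for all but $8\eta n$ values of $x$. Take $A_0=\{0\}$. By \eqref{dual} and Lemma \ref{parity},
$$
\big|1-2n^{-1}E|\xi_{t+1}|\big|\le P(|A_t|\le K)+8\eta+e^{-c_{2R}K/2}.
$$
Choose $K$ so that the last term is at most $\eta$. Since $|A_t|$ is odd, Lemma \ref{grow} gives a $t_1$ so that on $\ZZ^d$ the first term is less than $\eta$ for $t_1-1\le t\le t_1+2R^2$. The law of $H$ is continuous in $q$, and $A_t$ is dominated by a branching random walk that does not depend on $q$. Hence the same $t_1$ works for nearby $q$ and on all large tori. Compactness of $[0,1-\ep_0]$ completes the proof.
\end{proof}

\subsection{Local equilibrium}\label{ss:local}

We turn to $q$ near 1. From now on, $o(\cdot)$ refers to the limit $\ep\to0$, $n\ep\to\infty$, and is uniform in sites and initial states. Let $T=\ep^{-3/4}$ and $s_0=\ep^{-4/5}$. Define the smoothed density $m=P_T\xi$, and write $m_t=P_T\xi_t$. By \eqref{heat},
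\beq
\sum_yp_T(y)^2=p_{2T}(0)=o(\ep).
\label{l2}
\eeq
Regarding $b_x$ and $f_x$ as functions of $x$, we measure the distance from local equilibrium by
$$
D_x=|P_Tb(x)-\phi(m(x))|+|P_Tf(x)-2\gamma m(x)(1-m(x))|.
$$
It is bounded, and
\beq
\partial_yD_x\le C\sum_{z\in\NN\cup\{0\}}p_T(x-y-z).
\label{Dlip}
\eeq
For use in Section \ref{ss:upper}, we fix a bounded continuous function $\theta$ and consider the \emph{tilted process}, which has flip rates $f_x^q\exp[\ep\theta(\ep t)(1-2\xi(x))]$. The $q$-voter model is the case $\theta=0$.

\begin{lemma}\label{loceq}
For the tilted process, $\sup_{t\ge s_0}ED_x(\xi_t)=o(1)$.
\end{lemma}

\begin{proof}
By the Markov property it is enough to treat $t=s_0$, with a bound that depends on $\theta$ only through $\sup|\theta|$. The tilted process and the voter model can both be built from common voter events at rate $1-C\ep$ and other events at rate $O(\ep)$. They agree at a site at time $s_0$ unless its lineage meets one of the other events, which has probability $O(\ep s_0)=o(1)$. By \eqref{Dlip}, we may suppose that $\xi$ is the voter model.

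Let $u=P_{T+s_0}\xi_0(x)$. For a fixed finite set $A$, let $a_y=\prod_{z\in A}\xi(y+z)$. The functions $\xi(y)$, $b_y$, and $f_y$ are linear combinations of such products. So it suffices to show that at time $s_0$,
\beq
E[(P_Ta(x))^j]=\langle a_0\rangle_u^j+o(1)\qquad\hbox{for }j=1,2.
\label{mom}
\eeq
We do the case $j=2$. For $j=1$, omit the second set below.

Let $X$ and $X'$ be independent with law $p_T(\cdot-x)$. The left side of \eqref{mom} is the probability that coalescing walks started from $(X+A)\cup(X'+A)$ all sit on 1's of $\xi_0$ at time $s_0$. Build these walks from independent ones, and fix a large $w$. By \eqref{l2} the distance from $X$ to $X'$ tends to $\infty$ in probability. So, off an event of probability $o(1)$, the number of walks left at time $w$ is $N_w+N_w'$, a sum of two independent copies of the number left from $A$ on $\ZZ^d$.

Two independent walks meet during $[w,s_0]$ with probability at most $C\int_w^{s_0+1}p_{2t}(0)\,dt\le Cw^{-1/2}+o(1)$. At this cost we may let the remaining walks move independently. At time $w$ they are within $O(\sqrt T)$ of the mean of $X$, in probability. Since $T=o(s_0)$, the local central limit theorem on $\ZZ^d$, projected to the torus, shows that each one ends on a 1 with conditional probability $u+o(1)$. The left side of \eqref{mom} is therefore $(Eu^{N_w})^2+O(w^{-1/2})+o(1)$. As $w\to\infty$, $Eu^{N_w}\to\langle a_0\rangle_u$ uniformly in $u$.
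\end{proof}

The next result is a uniform version of the hydrodynamic limits in \cite{CDP,CD}.

\begin{lemma}\label{hydro}
Let $v_t:\TT_n\to[0,1]$ solve $v'=\Delta v+\ep[\phi(v)+2\gamma\theta(\ep t)v(1-v)]$. For the tilted process and $t\le K/\ep$,
$$
E(m_t(x)-v_t(x))^2\le C_{K,\theta}P_t[(m_0-v_0)^2](x)+o(1).
$$
\end{lemma}

\begin{proof}
Since $(1-2\xi(y))f_y=\Delta\xi(y)$, the drift of $m$ is $\Delta m+\ep(P_Tb+\theta P_Tf)+O(\ep^2)$. By \eqref{l2}, the infinitesimal variance of $m(x)$ is $o(\ep)$. For any function $e$ we have $2e\Delta e\le\Delta(e^2)$. Thus $y_t=E(m_t-v_t)^2$ satisfies
$$
y_t'(x)\le\Delta y_t(x)+C\ep y_t(x)+C\ep ED_x(\xi_t)+o(\ep).
$$
Integrate this, using Lemma \ref{loceq} and $\ep s_0\to0$.
\end{proof}

\subsection{Spreading from an occupied box}\label{ss:spread}

Use boxes of scale $\ell=\lceil\ep^{-1/2}\rceil$. Then $n\ep/|\Lambda|\ge\min\{n\ep,\ep\ell^d\}\to\infty$. A box is \emph{occupied} if the average of $m$ over it is at least $\eta$. It is \emph{high} if the average of $(1/2-m)^+$ over it is at most $\eta$. High boxes are occupied because $\eta<1/4$.

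\begin{lemma}\label{block2}
There are $K_0\ge1$ and $c>0$, depending on $\eta$, so that the following hold with $t_*=K_0/\ep$ when $\ep$ is small and $n\ep$ is large. Condition \eqref{P} holds with $\rho=\exp(-cn\ep/|\Lambda|)$. If $\xi_0$ is balanced, then
\beq
n^{-1}\sum_xE|m_t(x)-1/2|\le5\eta\qquad\hbox{for }t_*\le t\le2t_*,
\label{Q2}
\eeq
and so \eqref{Q} holds with $t_1=t_*$.
\end{lemma}

\begin{proof}
Let $x$ lie in a box that is equal or adjacent to one that is occupied at time 0. We claim that
\beq
E(1/2-m_t(x))^+\le\eta/2\qquad\hbox{for }t_*\le t\le2t_*.
\label{hair}
\eeq
This is a lattice form of the hair-trigger effect \cite{AW}. Let $v$ be as in Lemma \ref{hydro}, with $\theta=0$ and $v_0=m_0$. Extend it periodically to $\ZZ^d$. For the proof of the claim, $P_s$ and $p_s$ refer to $\ZZ^d$. There is a box $Q\subset\ZZ^d$, all of whose points are within $4\ell$ of $x$, with $\|v_01_Q\|\ge\eta\ell^d$. (If $L<\ell$, take a union of copies of the torus.)

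Let $u_1=1/2-\eta/4$. By Lemma \ref{gdec} there is a $c_1>0$ with $\phi(u)\ge c_1u$ on $[0,u_1]$. For $t=K/\ep$ and $s\le t$, put
$$
w_s=u_1e^{c_1\ep(s-t)}\frac{P_s(v_01_Q)}{\|v_01_Q\|\,p_t(0)}.
$$
If $s\le1/\ep$ then $w_s\le C\eta^{-1}K^{d/2}e^{-c_1K}P_sv_0$, which is at most $u_1P_sv_0$ when $K$ is large. If $1/\ep\le s\le t$ then $w_s\le u_1e^{c_1\ep(s-t)}p_s(0)/p_t(0)$. This bound is convex in $s$, since $p_s(0)$ is a mixture of exponentials. For large $K$ it is at most $u_1$ at both ends of the interval.

Thus $w_0\le v_0$ and $w\le u_1$ throughout, so $w'=\Delta w+c_1\ep w\le\Delta w+\ep\phi(w)$. The comparison principle and the local central limit theorem give
$$
v_t(x)\ge w_t(x)\ge u_1\min_{y\in Q}p_t(x-y)/p_t(0)\ge1/2-\eta/3
$$
for all $K\ge K_0(\eta)$. Now \eqref{hair} follows from Lemma \ref{hydro}.

To prove \eqref{P}, let $I$ be a set of boxes, each equal or adjacent to an occupied one. They contain $n'\ge|I|n/(2|\Lambda|)$ sites. Let $G$ be the sum of $(1/2-m(x))^+$ over these sites. Then $EG(\xi_{t_*})\le\eta n'/2$, while $G>\eta n'$ if no box of $I$ is high. Lemma \ref{conc} gives \eqref{P}. For \eqref{Q2}, apply \eqref{hair} to both opinions, and note that at most $4\eta n$ sites lie in boxes that are vacant for one of them.
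\end{proof}

\subsection{Final details}\label{ss:final}

We now prove the first assertion of Theorem \ref{persist}, which implies the lower bound on $\tau_n$. Let $\eta=\min\{\alpha/3,\delta/8\}$. Choose $\ep_0$ so that Lemma \ref{block2} applies, with $\rho\le\rho_0(\eta)$, when $\ep\le\ep_0$ and $n\ep\ge1/\ep_0$. For $\ep>\ep_0$ use Lemmas \ref{block1} and \ref{half}, with $R$ so large that $\rho\le\rho_0(\eta)$ and $R^{1-d}\le\eta$. In both cases \eqref{P} and \eqref{Q} hold, and
$$
\rho^{|\Lambda|}\le e^{-cn\ep},\qquad|\Lambda|\le C(1+n\ep^{d/2}),\qquad c\le\ep t_*\le C.
$$
A vacant box has (smoothed) density less than $\eta$. So at time 0, at least a fraction $(\alpha-\eta)/2\ge\eta$ of the boxes are occupied, for each opinion. By Lemma \ref{peierls}(i), if $J\ge C_0|\Lambda|$ then $\xi_{Jt_*}$ is balanced with probability at least $1-2Je^{-cn\ep}$. Combining this with \eqref{Q}, and with Lemma \ref{conc} for $G=\pm|\xi|$, we get
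$$
P(|U_n(t)-1/2|>6\eta)\le Cte^{-cn\ep}\qquad\hbox{for }t\ge T_0(1+n\ep^{d/2}).
$$
By \eqref{elem} and $\sum_x\Delta\xi(x)=0$, the drift of $U_n$ is at most 1 in absolute value. Its jumps have size $1/n$ and total rate at most $n/\ep$. The exponential maximal inequality gives
$$
P\Big(\sup_{s\le\eta}|U_n(t+s)-U_n(t)|>2\eta\Big)\le2e^{-cn\ep}.
$$
To finish, sum the last two bounds over a grid of spacing $\eta$ that ends at $e^{cn\ep/3}$.

\section{The time to fixation}\label{sec:rate}

In this section we prove Theorem \ref{rate} and the upper bound in Theorem \ref{persist}. We use the boxes of Section \ref{ss:spread}. The plan of combining a superexponential replacement estimate with a tilted process comes from Kipnis, Olla, and Varadhan \cite{KOV}.

\subsection{An exponential inequality}

By Lemma \ref{gdec}, the function $W$ in \eqref{W} is convex and has a Lipschitz derivative. It decreases from $W(0)=V$ and vanishes on $[1/2,1]$. Moreover,
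\beq
\phi(u)W'(u)+\gamma u(1-u)W'(u)^2=0.
\label{HJ}
\eeq

\begin{lemma}\label{expo}
Fix $\beta\in(0,1)$. Uniformly in $\psi:\TT_n\to[0,1]$ and $t\ge1/\ep$,
$$
\log E\exp\big[\beta\ep(\psi,W(m_t)-W(m_0))\big]\le\ep t\big(V\|\Delta\psi\|+o(\ep)\|\psi\|\big).
$$
\end{lemma}

\begin{proof}
Let $\Phi=(\psi,W(m))$ and $\Theta=P_T(\psi W'(m))$. A flip at $y$ changes $\Phi$ by
$$
(1-2\xi(y))\Theta(y)+O\Big(\sum_x\psi(x)p_T(x-y)^2\Big),
$$
and both terms are $O(P_T\psi(y))$. Expanding the exponential and using \eqref{l2},
$$
e^{-\ep\Phi}\mathcal Le^{\ep\Phi}=\ep(\Theta,\Delta\xi)+\ep^2\left[(\Theta,b)+\tfrac12(\Theta^2,f)\right]+o(\ep^2)\|\psi\|.
$$
Since $W$ is convex,
$$
(\Theta,\Delta\xi)=(\psi,W'(m)\Delta m)\le(\psi,\Delta[W(m)])\le V\|\Delta\psi\|.
$$
Jensen's inequality gives $\Theta^2\le P_T(\psi W'(m)^2)$, so the term in square brackets is at most
$$
\big(\psi,\;W'(m)P_Tb+\tfrac12W'(m)^2P_Tf\big).
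$$
By \eqref{HJ} this is at most $CG$, where $G=\sum_x\psi(x)D_x$. Hence, for any $S>0$,
\beq
\log E\exp\Big[\ep\Phi(\xi_S)-\ep\Phi(\xi_0)-C\ep^2\int_0^SG(\xi_s)\,ds\Big]\le\ep S\big(V\|\Delta\psi\|+o(\ep)\|\psi\|\big).
\label{super}
\eeq

Let $\ep^{-9/10}\le S\le2\ep^{-9/10}$, and let $\lambda=K\ep^2S$ with $K$ fixed. By \eqref{Dlip}, $\max_y\partial_yG\le C$ and $\sum_y\partial_yG\le C\|\psi\|$. Lemmas \ref{conc} and \ref{loceq} show that for $s_0\le s\le S$,
$$
\log Ee^{\lambda G(\xi_s)}\le o(\lambda)\|\psi\|+C\lambda^2S\|\psi\|=o(\lambda)\|\psi\|.
$$
On $[0,s_0]$ we use $G\le C\|\psi\|$ and $s_0=o(S)$. Jensen's inequality in time then gives
$$
\log E\exp\Big[K\ep^2\int_0^SG(\xi_s)\,ds\Big]\le o(\ep^2S)\|\psi\|.
$$
Take $K=C\beta/(1-\beta)$ and combine this with \eqref{super} by H\"older's inequality. This gives the bound in the lemma with $S$ in place of $t$. For $t\ge1/\ep$, cut $[0,t]$ into intervals of such a length and use the Markov property.
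\end{proof}

\subsection{Lower bound}\label{ss:lower}

The error in Lemma \ref{expo} grows with time, so we cannot simply apply it on the whole torus for the whole lifetime. We will apply it in each region only during a period in which that region loses its 1's. A contour tells us when these periods are.

Fix $\delta\in(0,V)$ and let $J=\lceil e^{(V-\delta)n\ep}\rceil+1$. By symmetry it suffices to show that $P(\xi_{(J-1)t_*}\equiv0)\to0$. We will choose $\eta<\alpha$ and $1-\beta$ small, and then an integer $R$ large. Form clusters with $r=2R$, and recall that $\rho=\exp(-cn\ep/|\Lambda|)\to0$.

\mn
{\bf Step 1. The contour is small.} Fix an occupied point $(i_0,0)$. If $\xi_{(J-1)t_*}\equiv0$, then the top is vacant and has no active points. Lemma \ref{cluster} gives a costly cluster $\Gamma$ with $F_\Gamma\equiv1$ on the top and $F_\Gamma(i_0,0)=0$. By \eqref{flux} it meets column $i_0$.

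The probability that such a cluster has a point at level 0 or 1 is at most $\sum_{s\ge1}(rs+2)(C_r\rho^{c_0})^s$, which tends to 0. The probability that it has more than $K|\Lambda|$ points is eventually at most $(J+1)\rho^{c_0K|\Lambda|/2}$. This tends to 0 for a suitable $K$ that depends on $\eta$ but not on $R$. So we may suppose that $|\Gamma|\le K|\Lambda|$ and that $\Gamma$ avoids levels 0 and 1. In particular $F_\Gamma\equiv0$ on the bottom.

\mn
{\bf Step 2. Most regions are emptied quickly.} Partition $\Lambda$ into rectangular \emph{blocks} $B$ with sides in $[R,2R]$. If $N<R$, use the single block $\Lambda$. Let $t_B$ be the first level at which $F_\Gamma=1$ on at least a fraction $1-\eta$ of $B$. Then $B\times\{t_B\}$ meets $\Gamma$. Whenever $B\times\{j\}$ meets $\Gamma$, we have $F_\Gamma=F$ on $B\times\{j-1,j\}$. So at level $t_B$ at least a fraction $1-\eta$ of $B$ is vacant.

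Move down from level $t_B-1$, and stop at the first level $s_B$ at which at least a fraction $1-\eta$ of $B$ is high. Suppose that we do not stop at level $j$, and that $B\times\{j+1\}$ meets $\Gamma$. At level $j$ the vacant fraction and the high fraction are then both less than $1-\eta$. So either a fraction $\eta/2$ of $B$ is occupied but not high, or the vacant fraction lies in $[\eta/2,1-\eta]$. In the second case we use the isoperimetric inequality for a rectangular grid. In both cases $B\times\{j\}$ has at least $c_\eta|B|/R$ active points. They are within distance $r$ of $\Gamma$, so they belong to $\Gamma$.

By induction this holds for all $s_B<j<t_B$. Since $\Gamma$ avoids level 1, we stop at a level $s_B\ge1$. It follows that
\beq
\sum_B|B|(t_B-s_B)\le|\Lambda|+R|\Gamma|/c_\eta\le C_\eta R|\Lambda|.
\label{short}
\eeq
Both $B\times\{s_B+1\}$ and $B\times\{t_B\}$ meet $\Gamma$. The family of pairs $(s_B,t_B)$ can therefore be encoded by $\Gamma$ and two of its subsets. So the number of possible families is at most $(J+1)C_r^{K|\Lambda|}=Je^{o(n\ep)}$.

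\mn
{\bf Step 3. The cost of one family.} Fix a family that satisfies \eqref{short}. Let $\hat B\subset\TT_n$ be the union of the boxes in $B$. Rescaling a smooth bump function and using the symmetry of $p$, we can find $0\le\psi_B\le1_{\hat B}$ with
$$
\|\psi_B\|\ge(1-\eta)|\hat B|,\qquad\|\Delta\psi_B\|\le C_\eta\ep R^{-2}|\hat B|.
$$
If $B=\Lambda$, take $\psi_B\equiv1$. Let $\psi_j$ be the sum of the $\psi_B$ with $s_B\le j<t_B$, and put
$$
X=\sum_B\big(\psi_B,W(m_{t_Bt_*})-W(m_{s_Bt_*})\big)=\sum_j\big(\psi_j,W(m_{(j+1)t_*})-W(m_{jt_*})\big).
$$
By \eqref{short}, $\sum_j\|\psi_j\|\le C_\eta Rn$ and $\sum_j\|\Delta\psi_j\|\le C_\eta n\ep/R$. Lemma \ref{expo} and the Markov property give
$$
\log Ee^{\beta\ep X}\le(C_\eta/R+o(1))n\ep.
$$
We have $W(u)\le C(1/2-u)^+$ and $W(u)\ge V-Cu$. So if Step 2 produces this family, then $X\ge(V-C\eta)n$, where $C$ depends only on $\NN$. By Markov's inequality, the total probability over all families is at most
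$$
J\exp\big(-[\beta(V-C\eta)-C_\eta/R-o(1)]\,n\ep\big).
$$
This tends to 0 if $\eta$ and $1-\beta$ are small and $R$ is large. Since $\ep t_*\ge1$, we conclude that $P(\tau_n\le e^{(V-\delta)n\ep})\to0$. This gives both lower bounds in Theorem \ref{rate}.

\subsection{Upper bound}\label{ss:upper}

Let $\tilde P$ be the law of a spin system whose rates $\tilde c_x$ are bounded multiples of $c_x=f_x^q$. Its relative entropy with respect to $P$ on $[0,t]$ is
$$
\mathcal H=\tilde E\int_0^t\sum_x\big[\tilde c_x\log(\tilde c_x/c_x)-\tilde c_x+c_x\big]\,ds.
$$
For an event $\mathcal A$ that is determined by time $t$, the entropy inequality says
\beq
\log P(\mathcal A)\ge-(\mathcal H+\log2)/\tilde P(\mathcal A).
\label{ent}
\eeq

\begin{lemma}\label{last}
There is a $C$ so that for all $q\in[0,1)$, if $|\xi_0|\le n/2$ then $P(\xi_{Cn}\equiv0)\ge e^{-C\ep|\xi_0|}/16$. Hence $E\tau_n\le16Cn\ep\,e^{Cn\ep}$ for every initial state.
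\end{lemma}

\begin{proof}
Let $\tilde c_x=(1+\ep\xi(x))f_x$, the rates of a biased voter model. When $f_x>0$ we have $k^{-\ep}\le\tilde c_x/c_x\le1+\ep$, so the entropy accumulates at rate at most $C\ep^2\sum_xf_x$. Under $\tilde P$ the drift of $|\xi|$ is $-(\ep/2)\sum_xf_x$. Therefore
\beq
\tilde E\int_0^\infty\sum_xf_x\,ds\le2|\xi_0|/\ep,
\label{flips}
\eeq
and $\mathcal H\le C\ep|\xi_0|$.

The biased model is dominated by the voter model, in which the 1's die out with probability at least $1/2$. Oliveira \cite[Corollary 1.1]{Oli} proved that, on any finite connected graph, the mean consensus time of the voter model is at most a universal constant times the largest mean hitting time of the random walk. On the torus in $d\ge3$ this is $O(n)$. So $\tilde P(\xi_{Cn}\equiv0)\ge1/4$ for large $C$, and \eqref{ent} gives the first claim. The second follows from repeated trials, applied to whichever opinion is in the minority.
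\end{proof}

With Markov's inequality, this completes the proof of Theorem \ref{persist}. To get the constant $V$, we first push the density down along a nearly optimal path. Fix a small $\delta>0$. Let $u$ solve
$$
u'=-u(1-u)(g(u)+2\delta),\qquad u(0)=1/2,
$$
and let $t_2$ be the time at which $u=\delta/2$. Put $\theta(t)=-(g(u(t))+\delta)/\gamma$. Then $v_t\equiv u(\ep t)$ solves the equation in Lemma \ref{hydro}, and
$$
\int_0^{t_2}\gamma\theta^2u(1-u)\,dt=\int_{\delta/2}^{1/2}\frac{(g(u)+\delta)^2}{\gamma(g(u)+2\delta)}\,du\le V+\delta/\gamma.
$$

Suppose that
\beq
n^{-1}\sum_x|m(x)-1/2|\le10\eta
\label{flat}
\eeq
at time 0, and let $\tilde P$ be the law of the tilted process. Its entropy on $[0,t_2/\ep]$ is
$$
\mathcal H=\frac{\ep^2}2\int_0^{t_2/\ep}\theta(\ep s)^2\,\tilde E\sum_xf_x\,ds+o(n\ep).
$$
Note that $\sum_xf_x=\sum_xP_Tf(x)$. If $\eta$ is small enough, depending on $\delta$, Lemmas \ref{loceq} and \ref{hydro} show that for large $n$,
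$$
\mathcal H\le(V+C\delta)n\ep\qquad\hbox{and}\qquad\tilde P(U_n(t_2)\le\delta)\ge1-\delta.
$$
Here and below $C$ does not depend on $\delta$. By \eqref{ent} and Lemma \ref{last}, starting from \eqref{flat}, fixation occurs by time $t_2/\ep+Cn$ with probability at least $\exp(-(V+C\delta)n\ep)$.

Now take an arbitrary initial state. If its density is outside $[\delta,1-\delta]$, Lemma \ref{last} alone gives this bound. Otherwise, take $\eta\le\delta/3$ and $J=C_0|\Lambda|$. As in Section \ref{ss:final}, $\xi_{Jt_*}$ is balanced with probability $1-o(1)$. By \eqref{Q2} and Markov's inequality, \eqref{flat} then holds at time $(J+1)t_*$ with probability at least $1/3$. All of these stages together take time at most $C_\delta n$. Repeated trials give
$$
E\tau_n\le3C_\delta n\ep\exp((V+C\delta)n\ep).
$$
Since $\delta$ is arbitrary and $n\ep\to\infty$, this and Markov's inequality complete the proof of Theorem \ref{rate}.

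\subsection{Less symmetric neighborhoods}\label{ss:asym}

The full lattice symmetry is used only to prove \eqref{kap}. So all three theorems hold whenever $\NN=-\NN$ and $\pi\le0.3406$. If $\ep_n\to0$ then \eqref{kap} is not needed, and $\NN=-\NN$ is enough for Theorems \ref{persist} and \ref{rate}.

The persistence theorem of \cite{ASD} is stated with no symmetry at all. In its regime, and more generally when $\ep_n\sim Cn^{-a}$ with $2/d<a<1$, Theorems \ref{persist} and \ref{rate} need none either, provided $\gamma$ is defined using the symmetrized walk. In this regime there is only one box, and $\psi\equiv1$. The kernels are still doubly stochastic, and the proof needs four changes.

\begin{itemize}
\item In \eqref{l2} and in the meeting estimate of Lemma \ref{loceq}, $p_{2t}(0)$ refers to the symmetrized walk, which is the difference of two independent walks.

\item Kernels are transposed where appropriate. In particular, in Lemma \ref{expo} it is the adjoint of $P_T$ that acts on $\psi$, $\psi W'(m)$, and $\psi W'(m)^2$.

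\item The subsolution in Lemma \ref{block2} is not needed. The walk mixes by time $L^2\log^2L=o(1/\ep)$. At that time $v$ is uniformly within $o(1)$ of the initial density, and \eqref{hair} follows by comparison with $u'=\phi(u)$.

\item In Lemma \ref{last} we do not use \cite{Oli}. Since $\sum_xf_x\ge1/k$ until fixation, \eqref{flips} bounds the mean fixation time of the biased model by $kn/\ep$. The extra polynomial factor is $e^{o(n\ep)}$.
\end{itemize}

\section{Computing the constants}\label{sec:const}

\subsection{The reaction term}

The sign of $g$ was determined in \cite{ASD}. We need the following stronger fact.

\begin{lemma}\label{gdec}
The function $g$ is a polynomial that is strictly decreasing on $[0,1]$, and $g(1-u)=-g(u)$.
\end{lemma}

\begin{proof}
To sample from the voter equilibrium, partition $\ZZ^d$ into classes of sites whose walks coalesce, and give each class the opinion 1 independently with probability $u$. On $\{\xi(0)=0\}$ we have $f_0=k^{-1}\sum_{y\in\NN}\xi(y)$. Hence
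$$
\big\langle(1-\xi(0))f_0\log(1/f_0)\big\rangle_u=u(1-u)\,l(u),
$$
where
$$
l(u)=\frac1k\sum_{y\in\NN}E_{u,y}\big[\log(1/f_0);\hbox{ 0 and $y$ are in different classes}\big].
$$
Under $E_{u,y}$ the class of 0 has opinion 0, the class of $y$ has opinion 1, and the other classes are treated as before. Clearly $l$ is a polynomial. Raising $u$ can only raise $f_0$, and by transience there is positive probability that $\NN$ meets a third class. So $l$ is strictly decreasing. By \eqref{phi} and the symmetry of the opinions, $g(u)=l(u)-l(1-u)$.
\end{proof}

\subsection{The return probability}

\begin{lemma}\label{kappa}
We have $\pi\le0.3406$, and this implies $\kappa>2$.
\end{lemma}

\begin{proof}
For a symmetric step distribution $p$, the quantity $1/(1-\pi)$ is the average of $1/(1-\hat p)$ over a period of the characteristic function $\hat p$. It is therefore a convex function of $p$. If $p$ is uniform on $\{\pm y_1,\pm y_2,\pm y_3\}$ with the $y_i$ linearly independent, the walk is a copy of simple random walk on $\ZZ^3$. Its return probability is $0.340537\ldots$, by Watson \cite{Wat}.

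The orbit of any $y\ne0$ under permutations and sign changes of the coordinates spans $\RR^d$, so it contains such a set of six points. The uniform distribution on the orbit is the average of the uniform distributions on the images of this set. Since $\NN$ is a union of orbits, convexity gives $\pi\le0.3406$.

Next,
$$
\kappa-1=E\,\frac{M(1-\pi)}{1+M\pi}=\sum_{m\ge2}\frac{1-\pi}{(m-1)(1+m\pi)}.
$$
This decreases in $\pi$, so we may take $\pi=0.3406$. Then $1+m\pi\le(m+3)\pi$, and
$$
\kappa-1\ge\frac{1-\pi}{\pi}\sum_{m\ge2}\frac1{(m-1)(m+3)}=\frac{0.6594}{0.3406}\cdot\frac{25}{48}>1.008.
$$
\end{proof}

\end{document}
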